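\documentclass[a4paper, DIV=12, 11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcounter{mt}
\renewcommand{\themt}{\Alph{mt}}
\newtheorem{maintheorem}[mt]{Theorem}
\newtheorem{maincorollary}[mt]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\VConv}{VConv}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\MA}{MA}

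\setkomafont{title}{\normalfont\Large}
\title{A direct proof of the classification of unitarily invariant valuations on convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Knoerr's classification of the continuous, dually epi-translation invariant, $\U(n)$-invariant valuations on finite convex functions on $\C^n$, including the existence of the singular valuations, their principal value representation, and the geometric decomposition. All densities of a valuation are read off at once from its values on one family of test functions. The argument needs no induction on the dimension, no approximation by smooth valuations, and no slicing of currents.
\end{abstract}

\section{Introduction}

A real function $\mu$ on the convex bodies of a Euclidean space is a valuation if $\mu(K)+\mu(L)=\mu(K\cup L)+\mu(K\cap L)$ whenever $K\cup L$ is convex. Hadwiger \cite{Had} proved that the intrinsic volumes span the continuous valuations that are invariant under rigid motions. For translations and unitary maps of $\C^n$, the corresponding space was determined by Alesker \cite{Ale03}. Bernig and Fu found a basis of it adapted to the subspaces
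\[
E_{k,q}=\C^q\times\R^{k-2q}\times\{0\}\subset\C^n,\qquad q\in\I:=\{q\in\mathbb{Z}:\max(0,k-n)\le q\le k/2\}.
\]
\begin{theorem}[Bernig--Fu \cite{BF}]
The continuous, translation invariant, $\U(n)$-invariant valuations of degree $k$ on convex bodies have a basis $(\mu_{k,q})_{q\in\I}$ such that $\mu_{k,q}$ restricts to $\delta_{pq}\vol_k$ on $E_{k,p}$.
\end{theorem}

Now let $\Conv(V,\R)$ be the space of finite convex functions on a Euclidean space $V$, with locally uniform convergence. Valuations on it are defined by replacing union and intersection with pointwise maximum and minimum. We write $\VConv_k(V)$ for the continuous valuations $\mu$ that satisfy $\mu(tf+\ell)=t^k\mu(f)$ for $t\ge0$ and affine $\ell$. This space carries the topology of uniform convergence on compact sets, and a superscript indicates invariance under a group. Every continuous valuation that is unchanged by adding affine functions (that is, \emph{dually epi-translation invariant}) is a sum of such homogeneous ones \cite{CLM20}.

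Invariant valuations in this setting have singular densities. Let $C_b((0,\infty))$ consist of the continuous functions with bounded support, and put
\begin{align*}
D^a&=\Big\{\zeta\in C_b((0,\infty)):\lim_{t\to0}t^a\zeta(t)=0,\ \lim_{t\to0}\int_t^\infty\zeta(s)s^{a-1}ds\text{ exists in }\R\Big\},\\
\tilde D^{a+2}&=\Big\{\psi\in C_b((0,\infty)):\lim_{t\to0}t^{a+2}\psi(t)=0\Big\}.
\end{align*}
Below, $[A]_k$ is the $k$th elementary symmetric function of the eigenvalues of $A$.
\begin{theorem}[Colesanti--Ludwig--Mussnig \cite{CLM1}]
For $1\le k\le n-1$, the elements of $\VConv_k(\R^n)^{\mathrm{SO}(n)}$ are exactly the continuous extensions of the functionals $f\mapsto\int\zeta(|x|)[D^2f(x)]_k\,dx$ with $\zeta\in D^{n-k}$.
\end{theorem}
Further proofs appear in \cite{CLM4,KnoSing}. The unitary counterpart was obtained by Knoerr in two articles \cite{KnoI,KnoII}. Our purpose is to give a short proof of his classification that depends on neither of them, nor on the two theorems above.

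\subsection{Main results}

Fix $1\le k\le 2n-1$ and set $m=2n-k$ and $\I'=\{q\in\I:0<q<k/2\}$. Let $\pi_E$ denote the orthogonal projection onto a subspace $E$. For $q\in\I$, let $\VConv_{k,q}(\C^n)^{\U(n)}$ consist of those $\mu\in\VConv_k(\C^n)^{\U(n)}$ whose restriction $f\mapsto\mu(f\circ\pi_{E_{k,p}})$ is zero for each $p\ne q$.

The classification uses measure-valued operators $\Theta_{k,q}$, $q\in\I$, and $\Upsilon_{k,q}$, $q\in\I'$, of Monge--Amp\`ere type. They are recalled in Section~\ref{sec:def}. A subscript $R$ on a space of densities means that the supports lie in $(0,R]$, and these spaces are normed by
\[
\|\zeta\|_{D^m}=\sup_{t>0}t^m|\zeta(t)|+\sup_{t>0}\Big|\int_t^\infty\zeta(s)s^{m-1}ds\Big|,\qquad \|\psi\|_{\tilde D^{m+2}}=\sup_{t>0}t^{m+2}|\psi(t)|.
\]
The following three statements are the main results of \cite{KnoII}. Only their proofs are new.

\begin{maintheorem}\label{thm:existence}
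For every $R>0$ there are unique continuous linear maps
\[
T_{k,q}:D^m_R\to\VConv_{k,q}(\C^n)^{\U(n)}\quad(q\in\I),\qquad Y_{k,q}:\tilde D^{m+2}_R\to\VConv_{k,q}(\C^n)^{\U(n)}\quad(q\in\I')
\]
that act on densities in $C_c([0,\infty))$ by integration against $\Theta_{k,q}$ and $\Upsilon_{k,q}$, respectively. For arbitrary densities,
\[
T_{k,q}(\zeta)[f]=\lim_{\epsilon\to0}\int_{|z|>\epsilon}\zeta(|z|)\,d\Theta_{k,q}(f),\qquad
Y_{k,q}(\psi)[f]=\lim_{\epsilon\to0}\int_{|z|>\epsilon}\psi(|z|)\,d\Upsilon_{k,q}(f),
\]
uniformly for $f$ in compact subsets of $\Conv(\C^n,\R)$.
\end{maintheorem}

\begin{maintheorem}\label{thm:classification}
Every $\mu\in\VConv_k(\C^n)^{\U(n)}$ has a unique representation
\[
\mu=\sum_{q\in\I}T_{k,q}(\zeta_q)+\sum_{q\in\I'}Y_{k,q}(\psi_q),\qquad \zeta_q\in D^{m},\quad\psi_q\in\tilde D^{m+2}.
\]
If $\mu$ is supported in the centered ball of radius $R$, all densities are supported in $(0,R]$.
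\end{maintheorem}

\begin{maincorollary}\label{cor:decomposition}
We have $\VConv_k(\C^n)^{\U(n)}=\bigoplus_{q\in\I}\VConv_{k,q}(\C^n)^{\U(n)}$. Each element of the $q$th summand is uniquely of the form $T_{k,q}(\zeta)+Y_{k,q}(\psi)$ if $q\in\I'$, and uniquely of the form $T_{k,q}(\zeta)$ otherwise.
\end{maincorollary}
In the omitted degrees $k=0$ and $k=2n$ the set $\I$ has one element, so the decomposition is trivial.

\subsection{Plan of the article}

The original proof starts from the density of smooth valuations \cite{KnoSmooth} and their classification \cite{KnoI}. It then constructs continuous projections onto the summands of Corollary~\ref{cor:decomposition} by induction on $n$, inverting integral transforms in one and two variables. Theorem~\ref{thm:existence} is proved there by slicing the differential cycle and estimating curvature measures of sublevel sets.

We work with a given continuous valuation throughout, and obtain the decomposition last. The proof rests on three observations.
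\begin{enumerate}
\item The first variation of a valuation at $f$ depends on $D^2f$ through a distribution with values in polynomials of degree $k-1$ (Lemma~\ref{lem:variation}). For invariant valuations, the relevant polynomials form a small space $\W$ that can be found by linear algebra.
\item The functions $\alpha(z/|z|)(|z|-t)_+$, where $\alpha$ is a smooth function on the sphere, are differences of convex functions that vary continuously with $t\ge0$. Testing against them gives the value at $t$ of a continuous $\W$-valued density.
\item The associated integrand is bounded pointwise by a multiple of the Monge--Amp\`ere density of $f+L|\cdot|$, for a suitable constant $L$. This is the only estimate needed for Theorem~\ref{thm:existence}.
\end{enumerate}

Several ingredients come from earlier work. Knoerr evaluated valuations on exponentials in \cite{KnoI}, building on Goodey and Weil \cite{GW}. Lemma~\ref{lem:variation} is an elementary relative of his description of the resulting Fourier--Laplace transforms \cite{KnoPWS}, and Corollary~\ref{cor:vanishing} reproves \cite[Theorem~1]{KnoI}. The linear algebra uses Tasaki's K\"ahler angles \cite{Tas} in the spirit of \cite{BF}, and the elements of $\W$ correspond to Wannerer's unitary area measures \cite{Wan}. The radial test functions $(|z|-t)_+$, the transform $\mathcal R$, and the idea of removing singular densities by mixing with the Euclidean norm are due to Colesanti, Ludwig, and Mussnig \cite{CLM1,CLM3}. Brauner, Hofst\"atter, and Ortega-Moreno \cite{BHO} used the same idea to shorten the classification of zonal valuations. The integrations by parts in Lemmas~\ref{lem:stokes} and~\ref{lem:theta} are adapted from \cite[Section~5]{KnoII}.

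Section~\ref{sec:prelim} states the only results on valuations that we import, Theorems~\ref{thm:basic} and~\ref{thm:MA}, and proves the first variation formula. Section~\ref{sec:transforms} treats the integral transforms and Section~\ref{sec:forms} the invariant forms. Theorem~\ref{thm:existence} is proved in Section~\ref{sec:singular}, and the classification in Section~\ref{sec:characterization}.

\section{Preliminaries}\label{sec:prelim}

We regard $\C^n$ as an oriented Euclidean space of dimension $N=2n$ with complex structure $J$, so that $m=N-k\ge1$. For $z\ne0$ we write $r=|z|$ and $u=z/r$. The unit sphere is $S$, the closed centered ball of radius $R$ is $B_R$, and $\Gr_k$ is the set of real $k$-dimensional subspaces. The symbol $f[j]$ stands for $j$ copies of $f$. Smooth convex functions are dense in $\Conv(\C^n,\R)$, by mollification.

\subsection{Dually epi-translation invariant valuations}

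\begin{theorem}\label{thm:basic}
Let $\mu\in\VConv_k(\C^n)$.
\begin{enumerate}
\item[(a)] {\upshape\cite[Theorem 23]{CLM20}, \cite[Corollary 4.12]{KnoSupp}} There is a symmetric, jointly continuous function $\bar\mu$ on $\Conv(\C^n,\R)^k$, additive and positively homogeneous in each argument, with $\bar\mu(f[k])=\mu(f)$.
\item[(b)] {\upshape\cite[Theorem 2, Proposition 6.3]{KnoSupp}} The valuation $\mu$ is supported in some ball $B_R$, that is, $\mu(f)=\mu(h)$ whenever $f=h$ near $B_R$.
\item[(c)] {\upshape\cite[Theorem 5]{CLM20}} For each $E\in\Gr_k$ there is $\phi_E\in C_c(E)$ such that $\mu(f\circ\pi_E)=\int_E\phi_E\,d\MA_E(f)$ for all $f\in\Conv(E,\R)$.
\end{enumerate}
\end{theorem}
Here $\MA_E(f)$ is the Monge--Amp\`ere measure. It assigns to a set the volume of its image under the subdifferential of $f$, and has density $\det D^2f$ if $f$ is smooth.

By (a) and (b), $\bar\mu$ extends multilinearly to functions that agree near $B_R$ with a difference of finite convex functions. Every smooth $\varphi$ is such a function. Indeed, if $\eta$ is a cutoff equal to $1$ near $B_R$, then $\eta\varphi+C|z|^2$ is convex for large $C$. Since $C=1$ works for all $\varphi$ near $0$, the extension is continuous in each smooth argument. We always give $C^\infty(\C^n)$ the topology of locally uniform convergence of all derivatives.

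\subsection{Differential forms and minors}

Let $(z,w)$ be coordinates on $T^*\C^n=\C^n\times\C^n$. The coefficients of all our forms depend on $z$ only. Let $\tau$ be an $N$-form of degree $k$ in $dw$. Its pullback under $z\mapsto(z,\nabla f(z))$ is $P_\tau(z,D^2f(z))\,dz$, where
\[
P_\tau(z,A)=\tau_z\big((e_1,Ae_1),\dots,(e_N,Ae_N)\big)
\]
for any positive orthonormal basis. This is a linear combination of $k$-minors of $A$.

\begin{theorem}[{\cite[Theorem 4.10]{KnoMA}}, see also \cite{Ale19}]\label{thm:MA}
If $\tau$ has continuous coefficients, then $f\mapsto P_\tau(z,D^2f)\,dz$ extends to a weakly continuous, dually epi-translation invariant, $k$-homogeneous valuation $\Psi_\tau$ on $\Conv(\C^n,\R)$ with values in signed Radon measures.
\end{theorem}
We need the cited result only for constant forms, as the measures may then be multiplied by continuous functions.

For a Euclidean space $H$, let $M_j(H)$ be the space of $j$-homogeneous polynomials on the symmetric endomorphisms of $H$ that vanish in rank less than $j$. It contains the $j$-minors. For $P\in M_j(H)$ and vectors $v_i\in H$,
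\begin{equation}\label{eq:squarefree}
P\Big(\sum_i t_iv_iv_i^T\Big)=\sum_{|I|=j}\Big(\prod_{i\in I}t_i\Big)\,P\Big(\sum_{i\in I}v_iv_i^T\Big),
\end{equation}
because the left side vanishes when fewer than $j$ of the $t_i$ are nonzero. In particular, $P(\sum_{i=1}^jv_iv_i^T)$ is $j!$ times the polarization $\bar P(v_1v_1^T,\dots,v_jv_j^T)$, and so is a quadratic form in each $v_i$. By the spectral theorem, $P$ is determined by its values on the projections $\pi_F$ with $\dim F=j$.

\subsection{Klain functions and the first variation}

We shall compare valuations with integrals that are at first defined only for smooth functions. The following class contains both.

\begin{definition}
A functional $\Lambda$ on $C^\infty(\C^n)$ is \emph{admissible} if $\Lambda(f)=\bar\Lambda(f[k])$ for a symmetric, separately continuous $k$-linear form $\bar\Lambda$, and if for each $E\in\Gr_k$ there is a compactly supported $\phi_E\in L^1(E)$ with
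\[
\Lambda(f\circ\pi_E)=\int_E\phi_E\det D^2f\,dx\quad\text{for all }f\in C^\infty(E).
\]
We call the $\phi_E$ the \emph{Klain functions} of $\Lambda$.
\end{definition}
By Theorem~\ref{thm:basic}, every $\mu\in\VConv_k(\C^n)$ is admissible, with continuous Klain functions. If $\tau$ has integrable, compactly supported coefficients, then $\Lambda_\tau(f)=\int P_\tau(z,D^2f)\,dz$ is admissible too. By \eqref{eq:squarefree} and Fubini's theorem, its Klain functions are
\begin{equation}\label{eq:fibre}
\phi_E(x)=\int_{E^\perp}P_\tau(x+y,\pi_E)\,dy .
\end{equation}

Put $\exp_v(z)=e^{\langle v,z\rangle}$ and $f_A(z)=\frac12\langle Az,z\rangle$.

\begin{lemma}\label{lem:variation}
Let $\Lambda$ be admissible and let $(P_i)$ be a basis of $M_{k-1}(\C^n)$.
\begin{enumerate}
\item[(a)] $\Lambda$ and its Klain functions determine each other.
\item[(b)] There are compactly supported distributions $\Gamma_i$ on $\C^n$ such that
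\[
\bar\Lambda(\varphi,f[k-1])=\sum_i\Gamma_i\big(\varphi\,P_i(D^2f)\big)\quad\text{for all }\varphi,f\in C^\infty(\C^n).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_k\in E\in\Gr_k$ and $v=v_1+\dots+v_k$. The mixed discriminant of $v_1v_1^T,\dots,v_kv_k^T$ on $E$ is $|v_1\wedge\dots\wedge v_k|^2/k!$, and this is unchanged if $v_1$ is replaced by $v$. Hence
\begin{equation}\label{eq:exp}
\bar\Lambda(\exp_{v_1},\dots,\exp_{v_k})=\frac{|v_1\wedge\dots\wedge v_k|^2}{k!}\int_E\phi_E\exp_v dx=\bar\Lambda\big(\exp_v,f_{v_2v_2^T},\dots,f_{v_kv_k^T}\big).
\end{equation}
The Laplace transform is injective on compactly supported distributions, so the exponentials span a dense subspace of $C^\infty(\C^n)$. The first equality in \eqref{eq:exp} now gives (a).

Suppose that $A$ has rank less than $k-1$. Then $\exp_v$ and $f_A$ factor through a common subspace of dimension less than $k$, so $\bar\Lambda(\exp_v,f_A[k-1])=0$. By density, $A\mapsto\bar\Lambda(\varphi,f_A[k-1])$ lies in $M_{k-1}(\C^n)$ for each $\varphi$. Define $\Gamma_i(\varphi)$ to be its coordinates in the basis $(P_i)$. The second equality in \eqref{eq:exp} says that
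\[
\bar\Lambda(\varphi,f_2,\dots,f_k)=\sum_i\Gamma_i\big(\varphi\,\bar P_i(D^2f_2,\dots,D^2f_k)\big)
\]
whenever all $k$ arguments are exponentials. Both sides are separately continuous, which proves (b).
\end{proof}

\section{A family of integral transforms}\label{sec:transforms}

For $c\ge0$ and $g\in C_b((0,\infty))$ put
\[
H_cg(t)=t^c\int_t^\infty g(s)s^{-c-1}ds=\int_1^\infty g(ts)s^{-c-1}ds.
\]
These operators preserve support in $(0,R]$. For $c>0$, the operator $H_c$ maps $C_c([0,\infty))$ to itself, with $\|H_cg\|_\infty\le\|g\|_\infty/c$ and $H_cg(0)=g(0)/c$. For $a<b$, Fubini's theorem gives $(b-a)H_aH_b=(b-a)H_bH_a=H_a-H_b$. Therefore
\begin{equation}\label{eq:resolvent}
\big(1+(b-a)H_a\big)^{-1}=1-(b-a)H_b\quad\text{on }C_b((0,\infty)).
\end{equation}

\begin{lemma}[compare \cite{CLM3}]\label{lem:R}
The formula $\mathcal R\zeta(t)=t^m\zeta(t)+m\int_t^\infty\zeta(s)s^{m-1}ds$ defines a bijection $\mathcal R:D^m\to C_c([0,\infty))$ with $\|\mathcal R\zeta\|_\infty\le m\|\zeta\|_{D^m}$. Both $\mathcal R$ and its inverse preserve the property of vanishing on $(R,\infty)$.
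\end{lemma}
\begin{proof}
Put $\eta=t^m\zeta$. Then $\mathcal R\zeta=(1+mH_0)\eta$, and $\zeta\in D^m$ means that, as $t\to0$, $\eta$ tends to zero and $H_0\eta$ has a finite limit. This gives $\mathcal R\zeta\in C_c([0,\infty))$ and the bound. Conversely, let $g\in C_c([0,\infty))$. By \eqref{eq:resolvent}, the only solution of $(1+mH_0)\eta=g$ is $\eta=g-mH_mg$. It vanishes at $0$, and $mH_0\eta=g-\eta$ has a limit there.
\end{proof}

\section{Invariant forms and Monge--Amp\`ere operators}\label{sec:forms}

\subsection{The operators $\Theta_{k,q}$ and $\Upsilon_{k,q}$}\label{sec:def}

Write $z_j=x_j+iy_j$ and $w_j=\xi_j+i\eta_j$. As in \cite{KnoII}, consider the $\U(n)$-invariant forms
\begin{align*}
\beta_1&=\sum(x_jd\xi_j+y_jd\eta_j),&\beta_2&=\sum(x_jd\eta_j-y_jd\xi_j),&\gamma_2&=\sum(x_jdy_j-y_jdx_j),\\
\theta_0&=\sum dx_j\wedge dy_j,&\theta_1&=\sum(dx_j\wedge d\eta_j-dy_j\wedge d\xi_j),&\theta_2&=\sum d\xi_j\wedge d\eta_j.
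\end{align*}
For $q\in\I$ let $c_q=1/\big((n-k+q)!\,(k-2q)!\,q!\big)$ and
\begin{align*}
\theta_{k,q}&=c_q\,\theta_0^{n-k+q}\wedge\theta_1^{k-2q}\wedge\theta_2^{q},\\
\omega_q'&=q\,c_q\,\beta_2\wedge\theta_0^{n-k+q}\wedge\theta_1^{k-2q}\wedge\theta_2^{q-1},\\
\omega_q''&=(k-2q)\,c_q\,\gamma_2\wedge\theta_0^{n-k+q}\wedge\theta_1^{k-2q-1}\wedge\theta_2^{q},
\end{align*}
with $\omega_0'=0$ and $\omega''_{k/2}=0$. Fix $\lambda>0$, and for $q\in\I'$ put $\upsilon_q=\frac1q\omega_q'-\frac{\lambda}{k-2q}\omega_q''$. The operators from the introduction are
\[
\Theta_{k,q}=\Psi_{\theta_{k,q}},\qquad\Upsilon_{k,q}=\Psi_{\beta_1\wedge\upsilon_q}.
\]
\begin{remark}
The definition printed in \cite[Section 4.2]{KnoII} has $\lambda=\frac12$, while $\lambda=2$ is the value for which $\Upsilon_{k,q}(|\cdot|^2)=0$. Our proof works for every $\lambda>0$ and so covers both.
\end{remark}

Let $\W$ be the span of the forms $\omega_q'$ and $\omega_q''$, equipped with any norm. Equivalently, $\W$ consists of the elements of the algebra generated by $\beta_2,\gamma_2,\theta_0,\theta_1,\theta_2$ that have degree $m$ in $dz$ and degree $k-1$ in $dw$.

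\begin{lemma}\label{lem:restriction}
Let $E=E_{k,p}$, and let $z'$ and $z''$ be the orthogonal projections of $z\in\C^n$ onto its factors $\C^p$ and $\R^{k-2p}$. Then
\[
P_{\theta_{k,q}}(z,\pi_E)=\delta_{pq},\qquad P_{\beta_1\wedge\omega_q'}(z,\pi_E)=\delta_{pq}|z'|^2,\qquad P_{\beta_1\wedge\omega_q''}(z,\pi_E)=\delta_{pq}|z''|^2.
\]
\end{lemma}
\begin{proof}
Put $\sigma_j=dx_j\wedge dy_j$. Let $\sum'$ run over the first block of indices, $j\le p$, and $\sum''$ over the second block, $p<j\le k-p$. After substituting $w=\pi_Ez$,
\[
\theta_0=\textstyle\sum\sigma_j,\qquad\theta_1=2\sum'\sigma_j+\sum''\sigma_j,\qquad\theta_2=\sum'\sigma_j .
\]
Only the $\sigma_j$-components of $\beta_1\wedge\beta_2$ and $\beta_1\wedge\gamma_2$ contribute to the products. These are $\sum'|z_j|^2\sigma_j$ and $\sum'|z_j|^2\sigma_j+\sum''x_j^2\sigma_j$, respectively.

In each of the three products, the two-forms other than $\theta_0$ are $k-q$ in number and involve only the $k-p$ indices of the two blocks. Moreover, $q$ of them involve only the first block. So the product vanishes unless $p=q$. If $p=q$, these $q$ factors exhaust the first block, the other $k-2q$ exhaust the second, and the power of $\theta_0$ supplies the remaining indices. Counting the orderings gives the stated values.
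\end{proof}

\subsection{Invariant polynomials}

Let $u\in S$. We identify symmetric endomorphisms $A$ of $u^\perp$ with symmetric endomorphisms of $\C^n$ satisfying $Au=0$. For $\omega\in\W$ put
\[
Q_\omega(u,A)=\omega_u\big((v_1,Av_1),\dots,(v_{N-1},Av_{N-1})\big),
\]
where $u,v_1,\dots,v_{N-1}$ is a positive orthonormal basis. This function of $(u,A)$ is $\U(n)$-invariant. In particular, $Q_\omega(u,\cdot)$ belongs to the space $M^u$ of elements of $M_{k-1}(u^\perp)$ that are invariant under the stabilizer of $u$.

Call a $(k-1)$-dimensional subspace $F\subset u^\perp$ \emph{extremal} if some unitary map sends $F\oplus\R u$ onto a space $E_{k,p}$ and sends $u$ into $\C^p$ or into $\R^{k-2p}$.

\begin{proposition}\label{prop:invariants}
\begin{enumerate}
\item[(a)] If $P\in M^u$ vanishes at $\pi_F$ for all extremal $F$, then $P=0$.
\item[(b)] The nonzero forms among the $\omega_q',\omega_q''$ are a basis of $\W$, and $\omega\mapsto Q_\omega(u,\cdot)$ is an isomorphism $\W\to M^u$.
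\end{enumerate}
\end{proposition}
\begin{proof}
(a) Write $P(F)$ for $P(\pi_F)$. Suppose that $F=F_0\oplus\R(\cos\vartheta\,v+\sin\vartheta\,v')$, where $v,v'\in u^\perp$ are orthonormal and orthogonal to $F_0$. Suppose also that some unitary map fixes $u$ and $v$, preserves $F_0$, and sends $v'$ to $-v'$. The quadratic form $y\mapsto P(\pi_{F_0}+yy^T)$ is invariant under this map, so
\begin{equation}\label{eq:split}
P(F)=\cos^2\vartheta\,P(F_0\oplus\R v)+\sin^2\vartheta\,P(F_0\oplus\R v').
\end{equation}

Let $H=(\C u)^\perp$, so that $u^\perp=\R Ju\oplus H$. If $F$ neither lies in $H$ nor contains $Ju$, apply \eqref{eq:split} with $F_0=F\cap H$, $v=Ju$, and the map that is $1$ on $\C u$ and $-1$ on $H$. We may thus assume that $F=F'$ or $F=\R Ju\oplus F'$, with $F'\subset H$.

Let $K=\pi_{F'}J|_{F'}$, a skew-symmetric operator of norm at most $1$. We show $P(F)=0$ by induction on the number of eigenvalues of $-K^2$ in $(0,1)$, counted with multiplicity. If there are none, then $F'$ is the orthogonal sum of a complex and an isotropic subspace, and $F$ is extremal.

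Otherwise, take a unit eigenvector $e$ with eigenvalue $\cos^2\vartheta$, where $0<\vartheta<\pi/2$. The unit vector $e'=Ke/\cos\vartheta$ has the form $\cos\vartheta\,Je+\sin\vartheta\,v'$ with a unit vector $v'\in H$ orthogonal to $\C e$. The plane spanned by $e$ and $e'$ is $K$-invariant. Hence its orthogonal complement $F''$ in $F'$ is orthogonal to $\C e+\C e'=\C e+\C v'$. Apply \eqref{eq:split} with $v=Je$ and the map that is $-1$ on $\C v'$ and $1$ on $(\C v')^\perp$. This replaces $F'$ by $\C e\oplus F''$ and by $\R e\oplus\R v'\oplus F''$. Both have fewer eigenvalues in $(0,1)$, which completes the induction.

(b) The group $\U(p)\times\mathrm O(k-2p)$ is transitive on the unit sphere of each factor of $E_{k,p}$. So each nonzero factor of each $E_{k,p}$ gives one orbit of extremal subspaces under the stabilizer of $u$. These factors correspond to the nonzero forms $\omega_p',\omega_p''$, and by (a) their number bounds $\dim M^u$. Since $Q_\omega(u,\pi_F)=P_{\beta_1\wedge\omega}(u,\pi_{F\oplus\R u})$, Lemma~\ref{lem:restriction} shows that each of these forms gives the value $1$ on its own orbit and $0$ on the others.
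\end{proof}

\begin{corollary}\label{cor:vanishing}
An admissible, $\U(n)$-invariant functional $\Lambda$ with $\phi_{E_{k,p}}=0$ for all $p\in\I$ is zero.
\end{corollary}
\begin{proof}
Let $v=su$ with $s>0$ and $u\in S$. By Lemma~\ref{lem:variation}, the restriction of $A\mapsto\bar\Lambda(\exp_v,f_A[k-1])$ to endomorphisms of $u^\perp$ lies in $M^u$. Its value at $\pi_F$ is $\frac{s^2}{k}\int_E\phi_E\exp_vdx$, where $E=F\oplus\R u$. By invariance this is zero for extremal $F$, hence for all $F$. So every $\phi_E$ has zero Laplace transform, and $\Lambda=0$.
\end{proof}

\subsection{A normal form}

Let $\rho(z,w)=(z/|z|,w)$. For $g\in C_c([0,\infty),\W)$ we define two functionals on $C^\infty(\C^n)$:
\[
\F(g)=\Lambda_{r^{-m-2}\beta_1\wedge g(r)},\qquad\N(g)=\Lambda_{r^{-1}\beta_1\wedge\rho^*g(r)}.
\]
Here $\rho^*$ acts on the values of $g$; that is, $\rho^*g(r)=\sum g_i(r)\rho^*\omega_i$ if $g=\sum g_i\omega_i$. The same convention applies to other operators on $\W$. Both forms have coefficients of size $O(r^{-m})$, and $m<N$. So both functionals are admissible and $\U(n)$-invariant. The first is adapted to Lemma~\ref{lem:restriction}, while the second has a simpler integrand.

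\begin{lemma}\label{lem:stokes}
There is a linear bijection $\mathcal S$ of $C_c([0,\infty),\W)$ with $\F(g)=\N(\mathcal Sg)$. Both $\mathcal S$ and $\mathcal S^{-1}$ are bounded in the supremum norm and preserve support in $[0,R]$.
\end{lemma}
\begin{proof}
Let $X$ be the vector field $(z,0)$. The contraction $i_X$ annihilates $\beta_2,\gamma_2,\theta_2$, and
\[
i_X\theta_0=\gamma_2,\qquad i_X\theta_1=\beta_2,\qquad d\gamma_2=2\theta_0,\qquad d\beta_2=\theta_1 .
\]
Hence $di_X$ maps $\W$ to itself. Each $\omega\in\W$ has linear coefficients and degree $m$ in $dz$, so $L_X\omega=(m+1)\omega$. By Cartan's formula, $\Pi=\frac1{m+1}di_X$ is a projection of $\W$. Put
\[
\mathcal Sg=g+(m+1)H_1\Pi g.
\]
By \eqref{eq:resolvent}, its inverse is $1-(m+1)H_{m+2}\Pi$. This gives the claimed mapping properties.

Substituting $z=ru$ and $dz=r\,du+u\,dr$ shows that $\omega=r^{m+1}\rho^*\omega+r^mdr\wedge\rho^*i_X\omega$ for $\omega\in\W$. Thus
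\[
r^{-m-2}\beta_1\wedge g(r)=r^{-1}\beta_1\wedge\rho^*g(r)+r^{-2}\beta_1\wedge dr\wedge\rho^*i_Xg(r).
\]
Let $G(r)=\int_r^\infty g(s)s^{-2}ds=r^{-1}H_1g(r)$. On the graph of the gradient of a smooth function we have $d\beta_1=0$, and therefore
\[
d\big(\beta_1\wedge\rho^*i_XG(r)\big)=r^{-2}\beta_1\wedge dr\wedge\rho^*i_Xg(r)-(m+1)\,\beta_1\wedge\rho^*\Pi G(r).
\]
Integrate this over $|z|>\epsilon$ and apply Stokes' theorem. Parametrize the boundary by $z=\epsilon u$, $u\in S$. There $\beta_1=O(\epsilon^2)$ and $\rho^*i_XG=O(\epsilon^{-1})$, so the boundary term tends to zero. The two displays now give $\F(g)=\N(\mathcal Sg)$.
\end{proof}

\begin{lemma}\label{lem:schur}
Let $\omega\in\W$ and $\tau=r^{-1}\beta_1\wedge\rho^*\omega$. If $A$ is symmetric and $a=\langle Au,u\rangle\ne0$, then
\[
P_\tau(z,A)=a\,r^{-m}Q_\omega(u,A'),\quad\text{where }A'=A-a^{-1}(Au)(Au)^T.
\]
\end{lemma}
\begin{proof}
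Note that $A'u=0$. In a positive orthonormal basis $u,v_1,\dots,v_{N-1}$, replace $v_i$ by $v_i'=v_i-a^{-1}\langle Au,v_i\rangle u$. This change has determinant $1$, and $Av_i'=A'v_i$. The form $r^{-1}\beta_1=\langle u,dw\rangle$ takes the value $a$ on $(u,Au)$ and vanishes on each $(v_i',Av_i')$. The differential of $\rho$ sends the latter vector to $(v_i/r,A'v_i)$, and $\omega$ has degree $m$ in $dz$.
\end{proof}

\section{Singular valuations}\label{sec:singular}

\subsection{The basic estimate}

Put $\|f\|_R=\sup_{B_{R+1}}|f|$. In this section, $C$ denotes constants that depend only on $n$, $k$, and $\lambda$.

\begin{proposition}\label{prop:estimate}
If $g\in C_c([0,\infty),\W)$ is supported in $[0,R]$ and $f$ is smooth and convex, then
\[
|\F(g)[f]|\le C\,\|g\|_\infty\|f\|_R^k.
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:stokes} it suffices to bound $\N(g)[f]$. Adding a small multiple of $|z|^2$, we may assume that $A=D^2f$ is positive definite. With the notation of Lemma~\ref{lem:schur}, $a>0$ and $A'\ge0$. By \eqref{eq:squarefree} we have $|Q_\omega(u,A')|\le C|\omega|[A']_{k-1}$, so
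\[
|\N(g)[f]|\le C\|g\|_\infty\int_{B_R}a\,r^{-m}[A']_{k-1}\,dz .
\]
Let $L=2\|f\|_R>0$. By convexity, $|\nabla f|\le L$ on $B_R$. The Hessian of $f+L|\cdot|$ is $A+\frac Lr\pi_{u^\perp}$, and Schur's determinant formula gives
\[
\det D^2(f+L|\cdot|)=a\det\Big(A'|_{u^\perp}+\frac Lr\,\mathrm{Id}\Big)\ge a\,[A']_{k-1}\Big(\frac Lr\Big)^m .
\]
The gradient of the strictly convex function $f+L|\cdot|$ maps $B_R\setminus\{0\}$ injectively into $B_{2L}$. Hence the integral above is at most $L^{-m}\vol(B_{2L})=CL^k$.
\end{proof}

\begin{lemma}\label{lem:theta}
For $\zeta\in D^m$ and $\psi\in\tilde D^{m+2}$,
\[
\Lambda_{\zeta(r)\theta_{k,q}}=\F\big(\mathcal R\zeta\cdot(\omega_q'+\omega_q'')\big),\qquad\Lambda_{\psi(r)\beta_1\wedge\upsilon_q}=\F\big(t^{m+2}\psi\cdot\upsilon_q\big).
\]
\end{lemma}
\begin{proof}
The second identity is the definition of $\F$. Both sides of the first are admissible and invariant, so by Corollary~\ref{cor:vanishing} it suffices to compare their Klain functions on the spaces $E_{k,p}$. By \eqref{eq:fibre} and Lemma~\ref{lem:restriction}, these vanish for $p\ne q$. For $E=E_{k,q}$ we must show that
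\[
\int_{E^\perp}\zeta(r)\,dy=\int_{E^\perp}\mathcal R\zeta(r)\,|x|^2r^{-m-2}\,dy,\qquad r=|x+y|,\quad x\in E\setminus\{0\}.
\]
Let $Z(t)=t^{-m}\int_t^\infty\zeta(s)s^{m-1}ds$. Then $mZ+tZ'=-\zeta$ and $t^{m+1}Z'=-\mathcal R\zeta$. The vector field $y\mapsto Z(r)y$ on the $m$-dimensional space $E^\perp$ is $C^1$ with compact support, and its divergence is
\[
mZ(r)+\frac{r^2-|x|^2}{r}Z'(r)=-\zeta(r)+\mathcal R\zeta(r)\,|x|^2r^{-m-2}.
\]
The integral of this divergence is zero.
\end{proof}

\subsection{Principal value integrals}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
For $\zeta\in C_c([0,\infty))$ supported in $[0,R]$, put $T_{k,q}(\zeta)[f]=\int\zeta(r)\,d\Theta_{k,q}(f)$. This valuation lies in $\VConv_{k,q}(\C^n)^{\U(n)}$ by Theorem~\ref{thm:MA} and Lemma~\ref{lem:restriction}. Lemmas~\ref{lem:R} and~\ref{lem:theta} and Proposition~\ref{prop:estimate} give
\begin{equation}\label{eq:bound}
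|T_{k,q}(\zeta)[f]|\le C\|\zeta\|_{D^m}\|f\|_R^k
\end{equation}
for smooth convex $f$, and by continuity for all convex $f$.

Now let $\zeta\in D^m_R$. Let $\chi_{\epsilon,\delta}$ be $0$ on $[0,\epsilon]$, $1$ on $[\epsilon+\delta,\infty)$, and affine in between. Then
\[
\limsup_{\delta\to0}\|\zeta-\chi_{\epsilon,\delta}\zeta\|_{D^m}\le\kappa(\epsilon):=\sup_{t\le\epsilon}t^m|\zeta(t)|+\sup_{t\le\epsilon}\Big|\int_t^\epsilon\zeta(s)s^{m-1}ds\Big|,
\]
and $\kappa(\epsilon)\to0$ by the definition of $D^m$. So the nonsingular densities are dense in $D_R^m$, and $T_{k,q}$ has a unique continuous extension, which again satisfies \eqref{eq:bound}. The valuations converge uniformly on the sets $\{\|f\|_R\le M\}$. Since $\|\cdot\|_R$ is continuous, the limits are continuous, and they belong to $\VConv_{k,q}(\C^n)^{\U(n)}$.

Apply \eqref{eq:bound} to $\zeta-\chi_{\epsilon,\delta}\zeta$ and let $\delta\to0$. By dominated convergence,
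\[
\Big|T_{k,q}(\zeta)[f]-\int_{|z|>\epsilon}\zeta(r)\,d\Theta_{k,q}(f)\Big|\le C\kappa(\epsilon)\|f\|_R^k .
\]
This proves the principal value formula and its uniformity. The same argument applies to $Y_{k,q}$, using the second identity of Lemma~\ref{lem:theta} and $\kappa(\epsilon)=\sup_{t\le\epsilon}t^{m+2}|\psi(t)|$.
\end{proof}

For smooth $f$ the principal values are absolutely convergent integrals. Thus, for all $\zeta\in D^m$ and $\psi\in\tilde D^{m+2}$, we have on smooth convex functions
\begin{equation}\label{eq:TY}
T_{k,q}(\zeta)=\F\big(\mathcal R\zeta\cdot(\omega_q'+\omega_q'')\big),\qquad Y_{k,q}(\psi)=\F\big(t^{m+2}\psi\cdot\upsilon_q\big).
\end{equation}

\section{Characterization of invariant valuations}\label{sec:characterization}

\subsection{Test functions}

For $\alpha\in C^\infty(S)$ and $t\ge0$ put $\varphi_{t,\alpha}(z)=\alpha(u)(r-t)_+$.

\begin{lemma}\label{lem:DC}
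If $\alpha>0$, there is a constant $C$ such that $\varphi_{t,\alpha}+C\sqrt{t^2+r^2}$ is convex for all $t\ge0$. Thus $t\mapsto\varphi_{t,\alpha}$ is a difference of two continuous curves $[0,\infty)\to\Conv(\C^n,\R)$.
\end{lemma}
\begin{proof}
By the scaling $f\mapsto tf(\cdot/t)$ and a limit $t\to0$, it suffices to treat $t=1$. Consider the region $r>\frac12$ and a vector $v=su+v'$ with $v'\perp u$. The Hessian of $r\alpha(u)$ is $O(r^{-1})$ and annihilates $u$. The Hessian of $\alpha(u)$ is $O(r^{-2})$ and vanishes on $(u,u)$. So the second derivative of $\alpha(u)(r-1)$ in the direction $v$ is
\[
O\big(r^{-2}|s||v'|+r^{-1}|v'|^2\big)=O\big(r^{-3}s^2+r^{-1}|v'|^2\big).
\]
That of $\sqrt{1+r^2}$ is $(1+r^2)^{-3/2}s^2+(1+r^2)^{-1/2}|v'|^2$. Hence $\alpha(u)(r-1)+C\sqrt{1+r^2}$ is locally convex on $r>\frac12$ for large $C$. On this region, $\varphi_{1,\alpha}+C\sqrt{1+r^2}$ is the maximum of that function and $C\sqrt{1+r^2}$. On $r<1$ it equals $C\sqrt{1+r^2}$. It is therefore locally convex everywhere, and so convex.
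\end{proof}

In what follows, $h$ denotes a Euclidean norm $h(z)=\langle Bz,z\rangle^{1/2}$ with $B$ positive definite. The smooth convex functions $h_\delta=\sqrt{h^2+\delta}$ converge to $h$ in $\Conv(\C^n,\R)$, and smoothly away from the origin. We have $D^2h(z)=r^{-1}D^2h(u)$ and $D^2h(u)u=0$. For $\omega\in\W$ put
\[
\langle\omega;\alpha,h\rangle=\int_S\alpha(u)\,Q_\omega\big(u,D^2h(u)\big)\,du .
\]
These functionals, with $\alpha>0$, span the dual of $\W$. Indeed, if all of them vanish on $\omega$, then $Q_\omega(u,D^2h(u))=0$ for all $u$ and $h$. Every positive definite $A$ on $u^\perp$ is of the form $D^2h(u)$, with $B=uu^T+A$. So $\omega=0$ by Proposition~\ref{prop:invariants}.

For $\chi\in C_c^\infty((0,\infty))$ we abbreviate the function $\chi(r)\alpha(u)$ to $\chi\alpha$.

\begin{lemma}\label{lem:template}
For $g\in C_c([0,\infty),\W)$,
\[
\lim_{\delta\to0}k\,\overline{\N(g)}\big(\chi\alpha,h_\delta[k-1]\big)=\int_0^\infty\chi''(t)\langle g(t);\alpha,h\rangle\,dt .
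\]
In particular, $\N(g)$ vanishes on smooth convex functions only if $g=0$.
\end{lemma}
\begin{proof}
Write $\N(g)=\Lambda_\tau$. The left side is the integral of $\frac{d}{ds}\big|_0P_\tau(z,A+sB)$ with $A=D^2h$ and $B=D^2(\chi\alpha)$, because $B$ vanishes near the origin. Put $b=\langle Bu,u\rangle=\chi''(r)\alpha(u)$. Since $Au=0$, for $b\ne0$ and $s\ne0$ Lemma~\ref{lem:schur} gives
\[
P_\tau(z,A+sB)=s\,b\,r^{-m}Q_{g(r)}(u,A+sB').
\]
So the derivative is $b\,r^{-m}Q_{g(r)}(u,A)$, and by continuity in $B$ this also holds for $b=0$. Now integrate in polar coordinates. The powers of $r$ cancel, since $N-1=m+(k-1)$.

If $\N(g)$ vanishes on smooth convex functions, its polarization is zero. Then $\int\chi''g\,dt=0$ for all $\chi$. So $g$ is affine with compact support, and $g=0$.
\end{proof}

\subsection{An integral representation}

\begin{theorem}\label{thm:representation}
Let $\mu\in\VConv_k(\C^n)^{\U(n)}$ be supported in $B_R$. Then there is $g\in C_c([0,\infty),\W)$, supported in $[0,R]$, such that $\mu=\N(g)$ on smooth functions.
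\end{theorem}
\begin{proof}
\emph{Step 1: the angular variable.} We claim that for each $\chi\in C_c^\infty((0,\infty))$ there is $\omega_\chi\in\W$ with
\begin{equation}\label{eq:angular}
k\,\bar\mu(\chi\alpha,h[k-1])=\langle\omega_\chi;\alpha,h\rangle\quad\text{for all }\alpha\text{ and }h.
\end{equation}
Let $\Gamma_i$ be as in Lemma~\ref{lem:variation}, and define distributions on $S$ by $\Gamma_i^\chi(\alpha)=k\,\Gamma_i(r^{1-k}\chi\alpha)$. Applying that lemma to $h_\delta$ and letting $\delta\to0$ gives
\[
k\,\bar\mu(\chi\alpha,h[k-1])=\sum_i\Gamma_i^\chi\big(\alpha\,P_i(D^2h)|_S\big).
\]
Since $\mu$ is invariant, the $M_{k-1}(\C^n)$-valued distribution $\sum_i\Gamma_i^\chi P_i$ is $\U(n)$-equivariant. So the $\Gamma_i^\chi$ span a finite dimensional invariant space of distributions on $S$. Such a space consists of smooth functions. Indeed, averaging over $\U(n)$ against a sufficiently concentrated smooth approximate identity maps the space onto itself, and the averages are smooth because $\U(n)$ is transitive on $S$.

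Thus $u\mapsto\sum_i\Gamma_i^\chi(u)P_i$ is an equivariant family of polynomials. Its value at $u$, restricted to endomorphisms of $u^\perp$, lies in $M^u$. By Proposition~\ref{prop:invariants} this restriction equals $Q_{\omega_\chi}(u,\cdot)$ for some $\omega_\chi\in\W$, and by equivariance the same $\omega_\chi$ serves for all $u$. This proves \eqref{eq:angular}.

\emph{Step 2: the radial variable.} Choose pairs $(\alpha_j,h_j)$ with $\alpha_j>0$ such that the functionals $\langle\,\cdot\,;\alpha_j,h_j\rangle$ form a basis of $\W^*$. Define $g(t)\in\W$ by
\[
\langle g(t);\alpha_j,h_j\rangle=k\,\bar\mu\big(\varphi_{t,\alpha_j},h_j[k-1]\big)\quad\text{for all }j.
\]
By Lemma~\ref{lem:DC} and the continuity of $\bar\mu$, the function $g$ is continuous on $[0,\infty)$, including at $t=0$. It vanishes for $t>R$, because $\varphi_{t,\alpha_j}$ then vanishes near $B_R$.

We have $\chi\alpha_j=\int_0^\infty\chi''(t)\varphi_{t,\alpha_j}\,dt$, and this integral commutes with $\bar\mu(\,\cdot\,,h_j[k-1])$. To see this, split $\chi''$ into its positive and negative parts and $\varphi_{t,\alpha_j}$ into the two convex curves of Lemma~\ref{lem:DC}. The Riemann sums of the four resulting integrals converge in $\Conv(\C^n,\R)$. Comparing with \eqref{eq:angular} for the pairs $(\alpha_j,h_j)$, we find $\omega_\chi=\int\chi''g\,dt$. Hence, for all $\chi$, $\alpha$, and $h$,
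\begin{equation}\label{eq:radial}
k\,\bar\mu(\chi\alpha,h[k-1])=\int_0^\infty\chi''(t)\langle g(t);\alpha,h\rangle\,dt .
\end{equation}

\emph{Step 3: the Klain functions.} Fix $\epsilon>0$ and choose $g_\epsilon\in C_c((0,\infty),\W)$ equal to $g$ on $[\epsilon,\infty)$. By Theorem~\ref{thm:MA}, $\N(g_\epsilon)$ defines an element of $\VConv_k(\C^n)$. Put $\nu=\mu-\N(g_\epsilon)$. By \eqref{eq:radial} and Lemma~\ref{lem:template},
\[
\bar\nu(\varphi,h[k-1])=0
\]
for $\varphi=\chi\alpha$ with $\supp\chi\subset(\epsilon,\infty)$. These products span a dense subspace of $C_c^\infty(\{r>\epsilon\})$, and $\nu$ has compact support. So the equation holds for every smooth $\varphi$ that vanishes near $B_\epsilon$.

Let $E\in\Gr_k$, let $v\in E$ be a unit vector, and let $t>\epsilon$. Put $F=E\cap v^\perp$. By continuity, the equation extends to
\[
\varphi(z)=(\langle v,z\rangle-t)_+,\qquad h(z)=|\pi_Fz|.
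\]
Here we mollify $\varphi$ and approximate $h$ by the norms $(|\pi_Fz|^2+\delta|z|^2)^{1/2}$. Both functions factor through $E$. For $s\ge0$, all subgradients of $h+s\varphi$ lie in the cylinder $(B_1\cap F)+[0,s]v$, which is the subdifferential at $tv$. Thus $\MA_E(h+s\varphi)$ is a point mass at $tv$ of weight $s\vol_{k-1}(B_1\cap F)$. Comparing the coefficients of $s$ in $\nu(h+s\varphi)$ shows that the Klain function of $\nu$ on $E$ vanishes at $tv$.

By \eqref{eq:fibre}, the Klain functions of $\N(g_\epsilon)$ and $\N(g)$ agree outside $B_\epsilon$. Since $\epsilon$ is arbitrary, $\mu$ and $\N(g)$ have the same Klain functions almost everywhere. Lemma~\ref{lem:variation}(a) completes the proof.
\end{proof}

\subsection{The classification and the decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Let $\mu$ be supported in $B_R$. By Theorem~\ref{thm:representation} and Lemma~\ref{lem:stokes}, on smooth functions
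\[
\mu=\F(g),\qquad g=\sum_{q\in\I}\big(g_q'\,\omega_q'+g_q''\,\omega_q''\big),
\]
with $g_q',g_q''\in C_c([0,\infty))$ supported in $[0,R]$.

Let $q\in\I'$ and $E=E_{k,q}$, so that both factors of $E$ are nonzero. Let $v'\in\C^q$ be a unit vector. By \eqref{eq:fibre}, Lemma~\ref{lem:restriction}, and the substitution $y\mapsto ty$, the Klain function of $\mu$ satisfies
\[
\phi_E(tv')=\int_{E^\perp}\frac{g_q'\big(t\sqrt{1+|y|^2}\big)}{(1+|y|^2)^{(m+2)/2}}\,dy\quad\text{for }t>0.
\]
(Both sides of \eqref{eq:fibre} are continuous on $E\setminus\{0\}$, so they agree at every such point.) For a unit vector $v''\in\R^{k-2q}$, the same formula holds with $g_q''$. Since $\phi_E$ is continuous at the origin, letting $t\to0$ gives
\[
g_q'(0)=g_q''(0).
\]

The forms $\omega_q'+\omega_q''$ for $q\in\I$ and $\upsilon_q$ for $q\in\I'$ are another basis of $\W$. Write
\[
g=\sum_{q\in\I}a_q\,(\omega_q'+\omega_q'')+\sum_{q\in\I'}b_q\,\upsilon_q .
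\]
Each $b_q$ is a constant multiple of $g_q'-g_q''$, so $b_q(0)=0$. Therefore $\psi_q=t^{-m-2}b_q$ lies in $\tilde D^{m+2}_R$. By Lemma~\ref{lem:R}, $\zeta_q=\mathcal R^{-1}a_q$ lies in $D^m_R$. By \eqref{eq:TY}, the required representation holds on smooth convex functions, and by continuity it holds everywhere.

Conversely, any such representation writes $\mu$ as $\F(g)$, where $g$ has the coordinates $\mathcal R\zeta_q$ and $t^{m+2}\psi_q$. The map $\F$ is injective by Lemmas~\ref{lem:stokes} and~\ref{lem:template}, and $\mathcal R$ is injective. So the densities are unique.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decomposition}]
By Theorems~\ref{thm:existence} and~\ref{thm:classification}, the spaces $\VConv_{k,q}(\C^n)^{\U(n)}$ span $\VConv_k(\C^n)^{\U(n)}$. Suppose that $\sum_q\mu_q=0$ with $\mu_q$ in the $q$th space. Restricting to $E_{k,p}$ shows that $\mu_p$ vanishes on $E_{k,p}$, and it vanishes on the other spaces $E_{k,q}$ by definition. Corollary~\ref{cor:vanishing} gives $\mu_p=0$, so the sum is direct. Consequently, for $\mu$ in the $q$th summand, only the terms of index $q$ survive in Theorem~\ref{thm:classification}.
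\end{proof}

\end{document}
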